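\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\ind{{\mathbb I}}
\def\eps{\varepsilon}
\def\FDR{{\rm FDR}}
\def\FDP{{\rm FDP}}
\def\de{{\rm d}}

\title{Sharp False Discovery Rate Bounds for Generalized Alpha Investing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online multiple testing, each hypothesis is accepted or rejected before the next one is seen. Javanmard and Montanari proved that, for independent $p$-values, a monotone generalized alpha investing rule with initial wealth $w_0$ and reward $b_0$ has false discovery rate (FDR) at most $w_0+b_0$. Their theorem was later strengthened by the GAI++ and LORD++ rules.

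We determine the worst-case FDR of the original class exactly. For $w_0+b_0<1$ it is at most $\max(w_0,b_0)/(1-\min(w_0,b_0))$, with equality if $w_0\ge b_0$. At any level $\alpha<1/2$, we characterize the valid reward schedules that improve on GAI++. We then prove that the monotone forms of LORD and alpha investing control FDR at level $\alpha$ with $w_0=b_0=\alpha$. This improves LORD++ uniformly, and the resulting budget is maximal for its class. Finally, we show that monotonicity cannot be removed. Without it the worst-case FDR is one, and the rule LORD~3 fails to control FDR.
\end{abstract}

\section{Introduction}

An analyst who tests many hypotheses at a fixed significance level may find that most of the resulting discoveries are false. The usual safeguard is to control the false discovery rate of Benjamini and Hochberg \cite{BH}. If $R(n)$ of the first $n$ hypotheses are rejected, and $V(n)$ of those are true nulls, this is
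\[
\FDR(n)\equiv\E\{\FDP(n)\},\qquad \FDP(n)\equiv\frac{V(n)}{R(n)\vee1}.
\]
In the online problem of Foster and Stine \cite{FS}, hypotheses $H_1,H_2,\dots$ and their $p$-values are revealed one at a time. We reject $H_j$ if $p_j\le\alpha_j$, where $\alpha_j$ is determined by the earlier decisions. The goal is to have $\FDR(n)\le\alpha$ for every $n$.

The standard procedures are the generalized alpha investing (GAI) rules of Aharoni and Rosset \cite{AR}. Such a rule starts with wealth $w_0$, pays for each test, and earns $b_0$ per discovery. Its total budget after $r$ discoveries is thus $w_0+b_0r$. The choice $w_0=b_0=\alpha$, with budget $\alpha(r+1)$, controls the ratio of expectations $\E V(n)/(\E R(n)+1)$, known as mFDR.

For FDR itself, Javanmard and Montanari \cite[Theorem 3.1]{JM} proved that
\begin{equation}\label{eq:JM}
\sup_n\FDR(n)\le w_0+b_0
\end{equation}
if the $p$-values are independent and the rule is monotone. They gave a lower bound of $b_0$ for the worst case. Ramdas, Yang, Wainwright and Jordan \cite{RYWJ} then showed that only the first reward must be reduced to $\alpha-w_0$, while later ones may equal $\alpha$. Their GAI++ rules have budget at most $\alpha(r\vee1)$. To our knowledge this is the best guarantee available for the class.

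Three questions remain. What is the true worst case in \eqref{eq:JM}? Is the budget $\alpha(r+1)$ valid for FDR? Is monotonicity needed? The last question concerns in particular LORD~3, the rule used in the experiments of \cite{JM}, whose FDR control has been supported only by simulation. This paper answers all three.

\subsection{Contributions}

{\bf Exact worst-case FDR.} Theorem \ref{thm:exact} replaces \eqref{eq:JM} by an equality. For $w_0=b_0=\alpha\le1/2$ the worst case is $\alpha/(1-\alpha)$, whereas \eqref{eq:JM} gives $2\alpha$.

{\bf Improvements of GAI++.} For $\alpha<1/2$, Theorem \ref{thm:budget} gives a necessary and sufficient condition for a budget of at least $\alpha r$ to be valid for all monotone rules. It contains the FDR guarantee of GAI++ and admits strictly larger budgets.

{\bf Full rewards.} Theorem \ref{thm:tilt} shows that the budget $\alpha(r+1)$ is valid for a family of monotone rules that includes LORD~2 and alpha investing. This yields a rule with no initial wealth to tune that makes every discovery LORD++ makes. SAFFRON and ADDIS can be improved in the same way.

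{\bf Non-monotone rules.} Without monotonicity the worst-case FDR is one. For rules that pay exactly their test levels it is $\alpha\log(1/\alpha)+O(\alpha)$. LORD~3 reaches this order for every spending sequence that does not decay exponentially, including the one recommended in \cite{JM}.

\subsection{Further related work}

\noindent\emph{Adaptive rules.} SAFFRON \cite{SAFFRON} and ADDIS \cite{ADDIS} reduce the amount charged for a test, and retain the budget $\alpha(r\vee1)$. See \cite{RWR} for a survey.

\smallskip
\noindent\emph{The factor $r+1$.} This factor appears in LOND \cite{JM15} and in fixed-sequence procedures \cite{Lynch,Grandhi}, whose levels depend on the past only through the number of discoveries. The first version of LORD \cite{JM15} also took $w_0=b_0=\alpha$, with guarantees for mFDR and for FDR at discovery times. Our bound holds at every fixed time and for any monotone allocation of wealth.

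\smallskip
\noindent\emph{Optional stopping.} Time-uniform bounds on FDP that need no monotonicity are developed in \cite{KR,XR}. The rate $\alpha\log(1/\alpha)$ is known for self-consistent procedures from Su's FDR-linking theorem \cite{Su} and its online version \cite{FXR}. Our Theorem \ref{thm:nonmon}(b) uses the same idea of integrating a tail bound.

\smallskip
\noindent\emph{Dependence.} Fisher \cite{Fisher} extends LORD++ and SAFFRON to a form of local positive dependence. Recent improvements of online rules through $e$-values \cite{SCORE,XFR} concern other procedures and other dependence assumptions.

\subsection{Notations}

Let $R_j=\ind(p_j\le\alpha_j)$, and let $S(n)=R(n)-V(n)$ count the true discoveries. When $n$ is fixed we write $R,V,S$. Set $h(s,v)=v/((s+v)\vee1)$, so that $\FDP=h(S,V)$. We denote by $h_s:[0,\infty)\to[0,1]$ the piecewise linear function with $h_s(v)=h(s,v)$ at integers $v$. It is concave.

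Throughout, a \emph{stream} is a sequence of $p$-values in which the nulls satisfy $\prob(p_j\le x)\le x$, are mutually independent, and are independent of the non-nulls. All our lower bounds use uniform nulls and deterministic non-null $p$-values, so they lie within the model of \cite{JM}.

\section{Generalized alpha investing}

\subsection{Definitions}

A \emph{budget} is a function $B:\{0,1,\dots\}\to(0,\infty)$ with increments in $[0,1)$. The reward available at step $j$ is $\beta_j=B(R(j-1)+1)-B(R(j-1))$. A \emph{GAI rule with budget $B$} specifies a level $\alpha_j\in[0,1]$, a pay-out $\varphi_j\ge0$ and a pay-off $\psi_j\ge0$ as functions of $(R_1,\dots,R_{j-1})$. Its wealth is
\[
W(0)=B(0),\qquad W(j)=W(j-1)-\varphi_j+R_j\psi_j,
\]
and on every history it must satisfy
\begin{equation}\label{eq:G}
\psi_j\le\varphi_j+\beta_j,\qquad \alpha_j(1+\psi_j-\beta_j)\le\varphi_j,\qquad \varphi_j\le W(j-1).
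\end{equation}
The rule is \emph{monotone} if each $\alpha_j$ is non-decreasing in each past decision. We write $\FDR^*(B)$ for the supremum of $\FDR(n)$ over all $n$, all streams, and all monotone rules with budget $B$.

The \emph{net cost} of test $j$ is $c_j=\varphi_j+(\beta_j-\psi_j)R_j$. By \eqref{eq:G} and telescoping,
\begin{equation}\label{eq:cost}
c_j\ge0,\qquad \sum_{j\le n}c_j=B(R(n))-W(n)\le B(R(n)).
\end{equation}

\subsection{Examples}

The class studied in \cite{JM} has $B(r)=w_0+b_0r$, and we denote its worst case by $\FDR^*(w_0,b_0)$. GAI++ has $B(0)=w_0\le\alpha$ and $B(r)=\alpha r$ for $r\ge1$.

\subsubsection{LORD}

Call a rule a \emph{spending rule} if $\varphi_j=\alpha_j$ and $\psi_j=\beta_j$. Fix a non-increasing sequence $\gamma_m\ge0$ with $\sum_{m\ge1}\gamma_m=1$. Let $\tau_j$ be the last discovery time before $j$, or $0$ if there is none. LORD~2 and LORD~3 are the spending rules with budget $w_0+b_0r$ and levels
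\[
\alpha_j=w_0\gamma_j+b_0\sum_{\ell<j}R_\ell\gamma_{j-\ell}
\qquad\text{and}\qquad
\alpha_j=\gamma_{j-\tau_j}W(\tau_j),
\]
respectively. LORD~2 is monotone. LORD++ is obtained from it by replacing $b_0$ with $\alpha-w_0$ for the first discovery and with $\alpha$ for the others.

\subsubsection{Rules of type $\lambda$}

Let $\lambda\in[0,1)$. A GAI rule with budget $w_0+b_0r$ is \emph{of type $\lambda$} if $\alpha_j<1$ and
\begin{equation}\label{eq:type}
\varphi_j=\varphi(\alpha_j),\qquad \psi_j=\varphi_j+b_0-\alpha_j\wedge\lambda,\qquad
\text{where }\ \varphi(a)\equiv\frac{a(1-a\wedge\lambda)}{1-a}.
\end{equation}
The first two conditions in \eqref{eq:G} then hold automatically. An acceptance has net cost $\varphi(\alpha_j)$ and a rejection has net cost $\alpha_j\wedge\lambda$. Type $0$ is the alpha investing of \cite{FS}. A spending rule with this budget and with levels at most $\lambda$ is of type $\lambda$.

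\section{Control of false discovery rate}

\subsection{The worst case over monotone rules}

Our first result closes the gap between the bounds $b_0$ and $w_0+b_0$ of \cite{JM}.

\begin{thm}\label{thm:exact}
For all $w_0>0$ and $0<b_0<1$,
\begin{equation}\label{eq:exact}
\FDR^*(w_0,b_0)=\sup_{s\in\{0,1,\dots\}}h_s\Big(\frac{w_0+b_0s}{1-b_0}\Big).
\end{equation}
This equals one if $w_0+b_0\ge1$. Otherwise
\begin{equation}\label{eq:closed}
\FDR^*(w_0,b_0)\le\frac{w_0\vee b_0}{1-w_0\wedge b_0},
\end{equation}
with equality if $w_0\ge b_0$ or if $(1-w_0)/b_0$ is an integer.
\end{thm}

The proof is in Appendix \ref{app:exact}. For example, $w_0=b_0=1/21$ gives a worst case of exactly $0.05$. To guarantee that level with equal parameters, \eqref{eq:JM} requires $w_0=b_0=1/40$.

We next allow the reward to vary, and ask which budgets of at least $\alpha r$ are valid.

\begin{thm}\label{thm:budget}
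Let $0<\alpha<1/2$, and let $B$ be a budget with $B(r)\ge\alpha r$ for all $r$. Then $\FDR^*(B)\le\alpha$ if and only if
\begin{equation}\label{eq:iff}
\Big(\frac{k+1}{r+1}-\alpha\Big)\big(B(r)-k\big)\le\Big(\alpha-\frac{k}{r\vee1}\Big)\big(k+1-B(r+1)\big)
\end{equation}
for all integers $r,k\ge0$ with $k\le\alpha r$ and $\alpha(r+1)<k+1$.
\end{thm}

This is also proved in Appendix \ref{app:exact}.

\begin{remark}
Direct substitution shows that the GAI++ budget satisfies \eqref{eq:iff}. So does
\[
B(r)=\max\Big\{\alpha r,\ \frac{\alpha(r+1)}{1+\alpha}\Big\},
\]
with equality when $k=0$. This budget is strictly larger than that of GAI++ for $1\le r<1/\alpha$, and at least as large at $r=0$ if $w_0\le\alpha/(1+\alpha)$. On the other hand, the proof shows that every valid budget in Theorem \ref{thm:budget} has $B(r)\le\alpha r+1/(2r)$. A gain that persists for large $r$ therefore requires a smaller class of rules.
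\end{remark}

\subsection{Full rewards for LORD and alpha investing}

The extremal rules in Theorem \ref{thm:exact} take no pay-off when they reject a null. For rules of the form \eqref{eq:type}, the denominator in \eqref{eq:closed} disappears.

\begin{thm}\label{thm:tilt}
Let $w_0,b_0\in(0,1)$ and $0\le\lambda\le w_0$. For every monotone rule of type $\lambda$ and every stream,
\begin{equation}\label{eq:tilt}
\sup_n\FDR(n)\le\max\big\{b_0,\ 1-(1-\lambda)^{w_0/\lambda}\big\}\le w_0\vee b_0,
\end{equation}
where $(1-\lambda)^{w_0/\lambda}$ means $e^{-w_0}$ if $\lambda=0$. The first bound is the exact worst case if $\lambda=0$ or $w_0/\lambda$ is an integer.
\end{thm}

The proof, in Appendix \ref{app:tilt}, lowers the rejection probabilities of the nulls continuously to zero and integrates the likelihood ratio along this path. Taking $\lambda=0$, the worst-case FDR of monotone alpha investing is exactly $\max\{b_0,1-e^{-w_0}\}$. Taking $\lambda=w_0=b_0=\alpha$ gives the following.

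\begin{coro}\label{cor:LORD}
Let $\alpha\in(0,1)$. Suppose the levels are monotone and satisfy $\alpha_j\le\alpha$ and $\sum_{i\le j}\alpha_i\le\alpha(R(j-1)+1)$ for all $j$, on every history. Then $\sup_n\FDR(n)\le\alpha$ for every stream. In particular, this holds for LORD~2 with $w_0=b_0=\alpha$:
\begin{equation}\label{eq:newLORD}
\alpha_j=\alpha\Big(\gamma_j+\sum_{\ell<j}R_\ell\gamma_{j-\ell}\Big).
\end{equation}
\end{coro}

The levels \eqref{eq:newLORD} are at most $\alpha$ because the indices $j$ and $j-\ell$ are all distinct.

\begin{remark}
On every history, \eqref{eq:newLORD} is at least the level of LORD++ with the same $\gamma$ and any $w_0$. By monotonicity and induction, it rejects every hypothesis that LORD++ rejects. Up to its first discovery, its levels are larger by the factor $\alpha/w_0$. The total gain is one extra reward $\alpha$, so it matters most when discoveries are few.
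\end{remark}

\begin{remark}
The condition $\alpha_j\le\alpha$ cannot be dropped from Corollary \ref{cor:LORD}. After one non-null with $p$-value zero, test a null at level $2\alpha\le1$. If it is rejected, test another at level $\alpha$. The FDR is $\alpha+\alpha^2/3$. Theorem \ref{thm:tilt} does allow levels above $\alpha$, at the prices \eqref{eq:type}.
\end{remark}

The budget in Corollary \ref{cor:LORD} cannot be raised at even one value of $r$.

\begin{propo}\label{pro:max}
Let $\alpha\in(0,1)$, and let $B$ be a budget with $B(r)\ge\alpha(r+1)$ for all $r$, strictly for some $r$. Then some monotone spending rule with budget $B$ and levels at most $\alpha$ has $\FDR(n)>\alpha$ for some stream and some $n$.
\end{propo}

For SAFFRON and ADDIS with constant thresholds, a simpler argument replaces $R(n)\vee1$ by $R(n)+1$. Fix $0<\mu<\nu\le1$ and let $Z_j=\ind(\mu<p_j\le\nu)$. SAFFRON is the case $\nu=1$.

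\begin{propo}\label{pro:addis}
Consider a stream whose nulls satisfy $\prob(p_j\le x\nu)\le x\,\prob(p_j\le\nu)$ for $x\in[0,1]$. Let $\alpha_j\le\mu$ be a function of $(R_i,Z_i)_{i<j}$ that is non-decreasing in each $R_i$ and non-increasing in each $Z_i$. If $\sum_{j\le n}\alpha_jZ_j\le(\nu-\mu)\,\alpha\,(R(n)+1)$ always holds, then $\FDR(n)\le\alpha$.
\end{propo}

Both propositions are proved in Appendix \ref{app:props}.

\section{Non-monotone rules}

A non-monotone rule can stop testing when its FDP is high. The next theorem measures how much this can inflate the FDR.

\begin{thm}\label{thm:nonmon}
(a) For all $w_0>0$ and $0<b_0<1$, the supremum of $\FDR(n)$ over all alpha investing rules, streams and $n$ is one.

(b) Let $\alpha\in(0,1)$. Every spending rule with budget $w_0+b_0r$, where $w_0,b_0\le\alpha$, satisfies
\[
\E\Big\{\sup_n\FDP(n)\Big\}\le\alpha\log(1/\alpha)+4\alpha
\]
on every stream. For $w_0=b_0=\alpha$, some such rule and stream have $\FDR(n)>\alpha\log(1/\alpha)$.
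\end{thm}

The proof is in Appendix \ref{app:nonmon}. The rules constructed there stop deliberately. LORD~3 can be made to behave similarly, because a false discovery restarts its spending sequence. This can leave it with too little wealth to detect the non-nulls that follow.

\begin{thm}\label{thm:LORD3}
Suppose $\limsup_m\gamma_m^{1/m}=1$. There is $c>0$, depending only on $\gamma$, such that whenever $0<w_0\le b_0\le c$, LORD~3 has
\[
\FDR(n)\ge c\,b_0\log(1/b_0)
\]
for some stream and some $n$.
\end{thm}

This applies to the choice $\gamma_m\propto\log(m\vee2)/(me^{\sqrt{\log m}})$, $w_0=0.1\alpha$, $b_0=0.9\alpha$ of \cite{JM}. For that rule, the worst-case ratio $\FDR/\alpha$ tends to infinity as $\alpha\to0$. By Theorem \ref{thm:nonmon}(b), the order of growth is exactly $\log(1/\alpha)$. With a different $\gamma$, failure already occurs at $\alpha=0.05$.

\begin{propo}\label{pro:005}
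Let $w_0=0.005$ and $b_0=0.045$. For some non-increasing $\gamma$, some stream and some $n$, LORD~3 has $\FDR(n)>0.06$.
\end{propo}

These two results are proved in Appendix \ref{app:LORD3}.

\section{Discussion}

Javanmard and Montanari asked whether one should settle for mFDR control in order to use larger parameters. GAI++ removed this trade-off for all rewards but the first. For LORD~2 and monotone alpha investing, Theorem \ref{thm:tilt} removes it entirely. When a worst-case guarantee is wanted, \eqref{eq:newLORD} can replace both LORD++ and LORD~3.

Independence cannot be weakened to the positive regression dependence of \cite{BY}. Take independent blocks, each made of a non-null with $p$-value zero followed by $L$ nulls that share one uniform $p$-value. LORD~2 rejects all $L$ nulls whenever this value is at most $b_0\gamma_1$. Hence $\liminf_n\FDR(n)\ge Lb_0\gamma_1/(1+Lb_0\gamma_1)$, which tends to one with $L$.

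Some questions remain open. We have not characterized the valid non-affine budgets that fall below $\alpha r$ somewhere. Our counterexamples for LORD~3 use non-null $p$-values placed at its thresholds. They do not determine its behavior under Gaussian alternatives, or at $\alpha=0.05$ with the sequence $\gamma$ of \cite{JM}, and so do not conflict with the simulations there.

\appendix

\section{The worst case (Proof of Theorems \ref{thm:exact} and \ref{thm:budget})}\label{app:exact}

For upper bounds, we fix $n$ and condition on the non-null $p$-values. Let $q_j(\boldsymbol r)=\prob(p_j\le\alpha_j(\boldsymbol r))$ for $\boldsymbol r\in\{0,1\}^{j-1}$. The decisions then have the law of the recursion
\[
R_j=\ind\{U_j\le q_j(R_1,\dots,R_{j-1})\},
\]
with $U_j$ independent and uniform on $(0,1)$. For a null, $q_j\le\alpha_j$. For a monotone rule, every $q_j$ is non-decreasing. With the $U_j$ held fixed, induction on $j$ then gives two facts.
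\begin{itemize}
\item[{\sf M1.}] Switching a decision from $0$ to $1$ lowers no later decision.
\item[{\sf M2.}] Replacing the $q_j$ by pointwise larger functions lowers no decision.
\end{itemize}
Set $D(s,v)=v-B(s+v)$, which is strictly increasing in $v$. The next lemma is a variant of the leave-one-out lemmas of \cite{JM,RYWJ}. The improvement will come from choosing weights that distinguish true from false discoveries.

\begin{lemma}\label{lem:upper}
Let $f(s,v)\ge0$ be non-increasing in both arguments. For a monotone rule with budget $B$, we have $\E\{D(S,V)f(S,V)\}\le0$.
\end{lemma}
\begin{proof}
By \eqref{eq:cost}, $D(S,V)\le\sum_{j\text{ null}}(R_j-c_j)$. For a null $j$, \eqref{eq:G} gives
\[
R_j-c_j=(1+\psi_j-\beta_j)R_j-\varphi_j\le(1+\psi_j-\beta_j)(R_j-q_j).
\]
Condition on $R_1,\dots,R_{j-1}$. The first factor on the right is then a positive constant. The conditional mean of $(R_j-q_j)f(S,V)$ is $q_j(1-q_j)(f_1-f_0)$, where $f_i$ is the mean of $f(S,V)$ when the recursion is continued from $R_j=i$. By {\sf M1}, $f_1\le f_0$. Summing over the nulls proves the claim.
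\end{proof}

\begin{lemma}\label{lem:lower}
Let $s,k\ge0$ be integers and $a\in[0,1]$. If $(1-a)D(s,k)+aD(s,k+1)\le0$, then $\FDR^*(B)\ge h_s(k+a)$.
\end{lemma}
\begin{proof}
Take $s$ non-nulls with $p$-value zero, followed by $k+1$ uniform nulls. As long as all earlier hypotheses have been rejected, use
\[
(\alpha_j,\varphi_j,\psi_j)=
\begin{cases}
(0,0,\beta_j)&\text{for the non-nulls},\\
(1,1-\beta_j,0)&\text{for the first $k$ nulls},\\
(a,a(1-\beta_j),0)&\text{for the last null}.
\end{cases}
\]
In every other case use $(0,0,0)$. This rule is monotone and meets the first two conditions in \eqref{eq:G}. After the non-nulls and $v\le k$ nulls, its wealth is $-D(s,v)\ge-D(s,k)\ge0$. The last pay-out is $a(D(s,k+1)-D(s,k))\le-D(s,k)$, so the third condition holds too. Finally $S=s$, and $V-k$ is Bernoulli with mean $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $w=w_0$, $b=b_0$ and $m_s=(w+bs)/(1-b)$, so that $D(s,v)=(1-b)(v-m_s)$. Lemma \ref{lem:lower} with $k+a=m_s$ gives the lower bound in \eqref{eq:exact}. If $w+b\ge1$, then $h_0(m_0)=1$ and we are done. Assume from now on that $w+b<1$, that is, $m_0<1$.

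Let $\sigma_s$ be the right derivative of $h_s$ at $m_s$. By concavity,
\[
h(S,V)\le h_S(m_S)+\frac{\sigma_S}{1-b}\,D(S,V).
\]
By Lemma \ref{lem:upper}, the upper bound in \eqref{eq:exact} follows once $\sigma_s$ is shown to be non-increasing. We have $\sigma_0=1\ge\sigma_1$. For $s\ge1$,
\[
\sigma_s=\frac{s}{r_s(r_s+1)},\qquad r_s=s+\lfloor m_s\rfloor=\Big\lfloor\frac{s}{1-b}+m_0\Big\rfloor.
\]
Let $d=r_{s+1}-r_s$. Then $d\ge\lfloor1/(1-b)\rfloor\ge1$, so $r_s<s(d+1)+1$, and hence $r_s\le s(d+1)\le2sd$. It follows that
\[
\frac{r_{s+1}(r_{s+1}+1)}{r_s(r_s+1)}=1+\frac{d(2r_s+1+d)}{r_s(r_s+1)}\ge1+\frac{2d}{r_s}\ge\frac{s+1}{s}.
\]
Thus $\sigma_{s+1}\le\sigma_s$, which proves \eqref{eq:exact}.

We turn to \eqref{eq:closed}. If $w\ge b$, then $h_s(m_s)\le m_s/(s+1)\le w/(1-b)$, with equality at $s=0$. Now let $w<b$. If $m_s\le1$, then
\[
h_s(m_s)=\frac{m_s}{s+1},\qquad b(s+1)=(1-b)m_s+(b-w)\ge(1-w)m_s.
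\]
If $m_s>1$, then
\[
h_s(m_s)\le\frac{m_s}{s+m_s},\qquad b(s+m_s)=m_s-w\ge(1-w)m_s.
\]
In both cases $h_s(m_s)\le b/(1-w)$. Equality holds if $m_s=1$, that is, if $s+1=(1-w)/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:budget}]
Suppose $\FDR^*(B)\le\alpha$. Take $r,k$ as in the statement and let $s=r-k$, so that $D(s,k)\le0$. We must have $D(s,k+1)>0$. Otherwise Lemma \ref{lem:lower} with $a=1$ would give $\FDR^*(B)\ge(k+1)/(r+1)>\alpha$. Choose $a$ with $a/(1-a)=-D(s,k)/D(s,k+1)$. The lemma gives $h_s(k+a)\le\alpha$, which rearranges to \eqref{eq:iff}.

Conversely, assume \eqref{eq:iff} and write $e_r=B(r)-\alpha r\ge0$. The case $r=k=0$ gives $B(0)\le\alpha$. We claim that
\begin{equation}\label{eq:dist}
re_r\le{\rm dist}(\alpha r,\mathbb Z)\qquad\text{for }r\ge1.
\end{equation}
Let $k=\lfloor\alpha r\rfloor$ and $x=\alpha r-k$. If $x\le1/2$, then $1-x-\alpha>0$, and \eqref{eq:iff} at $(r,k)$ gives
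\[
\frac{1-x-\alpha}{r+1}\,(x+e_r)\le\frac xr\,(1-x-\alpha),
\]
so $re_r\le x$. If $x>1/2$, then $x-\alpha>0$ and $r\ge2$, and \eqref{eq:iff} at $(r-1,k)$ gives
\[
\frac{1-x}{r}\,(x-\alpha)\le\frac{x-\alpha}{r-1}\,(1-x-e_r),
\]
so $re_r\le1-x$. This proves \eqref{eq:dist}.

At a point $(s,v)$ with $s+v=r$, define $g=D/(h-\alpha)$ if $h\ne\alpha$, and $g=r$ if $h=\alpha$. In the second case \eqref{eq:dist} gives $D=0$. So $D=(h-\alpha)g$ everywhere. We have $g(0,0)=B(0)/\alpha\in(0,1]$. If $r\ge1$ and $h\ne\alpha$, then $g=r-re_r/(v-\alpha r)$. By \eqref{eq:dist},
\[
g\in[r,r+1]\ \text{ if }h\le\alpha,\qquad g\in[r-1,r]\ \text{ if }h\ge\alpha.
\]
Consequently, increasing $s$ or $v$ by one could lower $g$ only if $h$ moves from strictly below $\alpha$ to strictly above it. Such a step must increase $v$, and for it \eqref{eq:iff} with $k=v$ says exactly that $g(s,v)\le g(s,v+1)$. Thus $g$ is non-decreasing in both arguments, and so is positive. Lemma \ref{lem:upper} with $f=1/g$ gives $\E\{h(S,V)-\alpha\}\le0$.
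\end{proof}

\section{Full rewards (Proof of Theorem \ref{thm:tilt})}\label{app:tilt}

We keep the setup of Appendix \ref{app:exact}, and write $w=w_0$, $b=b_0$. For $\theta\in[0,1]$ and $q\in[0,1)$, define
\[
T_\theta(q)=\frac{\theta q}{1-(q\wedge\lambda)(1-\theta)},\qquad
y=1-\lambda(1-\theta),\qquad
\kappa(\theta)=-\frac{\log y}{\lambda},
\]
with $\kappa(\theta)=1-\theta$ if $\lambda=0$. The function $T_\theta(q)$ is non-decreasing in both $\theta$ and $q$, with $T_0(q)=0$ and $T_1(q)=q$. The function $\kappa$ is non-negative and convex, with $\kappa(1)=0$ and $\kappa'=-1/y$.

Let $\prob_\theta$ be the law of the decisions when $q_j$ is replaced by $T_\theta(q_j)$ for every null $j$. Thus $\prob_1=\prob$. Monotonicity of the rule is used only in the following lemma, where $S\theta^{S-1}$ is read as zero if $S=0$.

\begin{lemma}\label{lem:path}
We have $\displaystyle 1\le\prob_0(R=0)+\int_0^1\E_\theta\{S\theta^{S-1}\}\,\de\theta$.
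\end{lemma}
\begin{proof}
The function $F(\theta,z)=\E_\theta\{z^S\}$ is a finite sum of smooth functions on $[0,1]^2$. Each $T_\theta(q_j)$ is non-decreasing in the history and in $\theta$. By {\sf M2}, $S$ is therefore stochastically non-decreasing in $\theta$, so $\partial_\theta F\le0$. Integrating along the diagonal,
\[
F(1,1)-F(0,0)\le\int_0^1\partial_zF(\theta,\theta)\,\de\theta.
\]
Here $F(1,1)=1$. Also $F(0,0)=\prob_0(S=0)=\prob_0(R=0)$, since no null is rejected under $\prob_0$.
\end{proof}

\begin{lemma}\label{lem:LR}
Every decision sequence $\boldsymbol r\in\{0,1\}^n$, with counts $R$ and $V$, satisfies
\[
\prob_\theta(\boldsymbol r)\le\prob(\boldsymbol r)\,\theta^Ve^{\kappa(\theta)(w+bR)}.
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:onestep}
T_\theta(q)\le q\,\theta\,e^{\kappa\,(q\wedge\lambda)},\qquad 1-T_\theta(q)\le(1-q)\,e^{\kappa\,\varphi(q)},
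\end{equation}
where $\kappa=\kappa(\theta)$. Let $\lambda>0$. Bernoulli's inequality gives $1-m(1-\theta)\ge y^{m/\lambda}=e^{-\kappa m}$ for $0\le m\le\lambda$. This proves the first bound. It also proves the second for $q\le\lambda$, since then $\varphi(q)=q$ and $1-T_\theta(q)=(1-q)/(1-q(1-\theta))$. For $q>\lambda$ we have $\varphi(q)/\lambda\ge1$, and
\[
\frac{1-T_\theta(q)}{1-q}=1+\frac{\varphi(q)(1-\theta)}{y}
\le\Big(1+\frac{\lambda(1-\theta)}{y}\Big)^{\varphi(q)/\lambda}=y^{-\varphi(q)/\lambda}=e^{\kappa\,\varphi(q)}.
\]
For $\lambda=0$, the first bound is an equality and the second follows from $1+x\le e^x$.

Both $q\wedge\lambda$ and $\varphi(q)$ are non-decreasing, and $q_j\le\alpha_j$ for a null $j$. By \eqref{eq:onestep}, the transition probability at such a step is multiplied by at most $\theta^{R_j}e^{\kappa c_j}$. The other transitions are unchanged. Multiply over $j$ and apply \eqref{eq:cost}.
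\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
Since $\theta\le y$, we may define
\[
u(\theta)=\theta e^{b\kappa(\theta)},\qquad Q(\theta)=\frac{e^{w\kappa(\theta)}}{1-b\theta/y}.
\]
We have $u'=e^{b\kappa}(1-b\theta/y)>0$, $u(0)=0$ and $u(1)=1$. The function $\log Q=(w-\lambda)\kappa-\log(y-b\theta)$ is convex, because $\lambda\le w$ and $y-b\theta$ is affine in $\theta$. Hence
\[
Q(\theta)\le Q_*\equiv Q(0)\vee Q(1)=\max\Big\{(1-\lambda)^{-w/\lambda},\ \frac1{1-b}\Big\}.
\]
For every integer $R\ge1$,
\[
\int_0^1\theta^{R-1}e^{\kappa(\theta)(w+bR)}\,\de\theta=\int_0^1Q\,u^{R-1}u'\,\de\theta\le\frac{Q_*}{R}.
\]
Substitute Lemma \ref{lem:LR} into Lemma \ref{lem:path}, and use $S+V=R$. This gives
\[
1\le Q(0)\,\prob(R=0)+Q_*\,\E\Big\{\frac{S}{R\vee1}\Big\}\le Q_*\big(1-\FDR(n)\big).
\]
So $\FDR(n)\le1-1/Q_*$, which is the first bound in \eqref{eq:tilt}. The second follows from Bernoulli's inequality, or from $1-e^{-w}\le w$ if $\lambda=0$.

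For sharpness, first let all hypotheses be uniform nulls. Testing $w/\lambda$ of them at level $\lambda$ gives FDR equal to $1-(1-\lambda)^{w/\lambda}$. If $\lambda=0$, testing $m$ of them at level $w/(m+w)$ gives $1-(1+w/m)^{-m}$, which tends to $1-e^{-w}$.

To approach $b$, start with $s$ non-nulls with $p$-value zero, tested at level zero. Then test uniform nulls at level $1/2$, and stop permanently once the wealth is below $\varphi(1/2)$. This rule is monotone. The net costs of the nulls are i.i.d.\ with mean $1/2$, so the wealth has negative drift and testing ends almost surely. At that time $\sum_jc_j=bR+O(1)$. As $s\to\infty$, the law of large numbers gives $V/\sum_jc_j\to1$. Hence the final FDP, and its mean, tend to $b$.
\end{proof}

\section{Proof of Propositions \ref{pro:max} and \ref{pro:addis}}\label{app:props}

\begin{proof}[Proof of Proposition \ref{pro:max}]
Choose $s$ with $\eps\equiv\min\{\alpha,B(s)-\alpha(s+1)\}>0$. Start with $s$ non-nulls with $p$-value zero, tested at level zero. If all are rejected, test uniform nulls at level $\alpha$ until $s+1$ have been accepted. All other levels are zero. This rule is monotone and satisfies $\sum_{i\le j}\alpha_i\le\alpha(R(j-1)+1)$.

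Its limiting FDR is exactly $\alpha$. This is clear for $s=0$. For $s\ge1$ it is Haldane's identity for inverse sampling \cite{Haldane}:
\[
\E\Big\{\frac{s}{s+V}\Big\}=\sum_{v\ge0}\frac{s}{s+v}\binom{s+v}{v}\alpha^v(1-\alpha)^{s+1}
=\sum_{v\ge0}\binom{s+v-1}{v}\alpha^v(1-\alpha)^{s+1}=1-\alpha.
\]
Now, on the history where the non-nulls are rejected and the first $s+1$ nulls are accepted, raise the level of the next null from $0$ to $\eps$. The rule remains monotone and respects $B$. Its limiting FDR becomes $\alpha+(1-\alpha)^{s+1}\eps/(s+1)>\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:addis}]
We follow the leave-one-out argument of \cite{SAFFRON,ADDIS}, but count the extra rejection that it creates. Let $R^{(j)}\ge1$ be the number of rejections when the null $p$-value $p_j$ is replaced by zero. The pair $(\alpha_j,R^{(j)})$ is independent of $p_j$. If $R_j=1$, then $R^{(j)}=R$. If $Z_j=1$, then $R_j=0$, and monotonicity gives $R^{(j)}\ge R+1$.

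The assumption on the nulls implies $\E Z_j\ge(1-\mu/\nu)\prob(p_j\le\nu)$. Therefore $\prob(p_j\le a)\le a\,\E Z_j/(\nu-\mu)$ for $a\le\mu$, and
\[
\E\Big\{\frac{R_j}{R\vee1}\Big\}=\E\Big\{\frac{R_j}{R^{(j)}}\Big\}
\le\E\Big\{\frac{\alpha_jZ_j}{(\nu-\mu)R^{(j)}}\Big\}
\le\E\Big\{\frac{\alpha_jZ_j}{(\nu-\mu)(R+1)}\Big\}.
\]
Summing over the nulls proves the claim.
\end{proof}

\section{Non-monotone rules (Proof of Theorem \ref{thm:nonmon})}\label{app:nonmon}

(a) Fix integers $K,M\ge1$, and $\eps\in(0,1)$ with $\eps/(1-\eps)\le w_0$. The stream has $K$ rounds. Round $i$ consists of $s_i\ge1$ non-nulls with $p$-value $\eps$, followed by $Ms_i$ uniform nulls. We take $s_i$ at least as large as the number of hypotheses in earlier rounds.

Test the non-nulls at level $\eps$. They are all rejected, which earns $b_0s_i$. (On histories where one is accepted, the rule stops.) Then test the nulls at level $a_i=b_0s_i/(1+b_0s_i)$. At the first acceptance, which costs $b_0s_i$, use level zero for the rest of the round. If there is no acceptance, use level zero in all later rounds. The wealth at the start of each round is at least $w_0$, so this is a valid alpha investing rule.

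A round that is played has no acceptance with probability $a_i^{Ms_i}\ge e^{-M/b_0}$. In that case the final FDP is at least $M/(M+2)$. Thus
\[
\FDR(n)\ge\frac{M}{M+2}\Big\{1-(1-e^{-M/b_0})^K\Big\}.
\]
Let $K\to\infty$ and then $M\to\infty$.

\medskip
(b) Condition on the non-null $p$-values. Let $A_k$ be the sum of the levels up to and including the $k$-th false discovery, with $A_0=0$, and $A_k=\infty$ if there is no such discovery. For any online rule, $\prob(A_k\le t)\le t^k/k!$.

It suffices to prove this for finite streams, by induction on their length. Let $k\ge1$ and let $a$ be the first level. If $a>t$, the probability is zero. Otherwise, the first test is a false discovery with probability at most $a$, so
\[
\prob(A_k\le t)\le a\,\frac{(t-a)^{k-1}}{(k-1)!}+\frac{(t-a)^k}{k!}\le\frac{t^k}{k!}.
\]
If the $k$-th false discovery occurs at time $j$, then $A_k\le w_0+b_0R(j-1)\le\alpha R(j)$. The FDP increases only at false discoveries. Using $k^k/k!\le e^{k-1}$, we get for $x>e\alpha$
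\[
\prob\Big(\sup_n\FDP(n)>x\Big)\le\sum_{k\ge1}\prob\Big(A_k\le\frac{k\alpha}{x}\Big)\le\frac{\alpha}{x-e\alpha}.
\]
Bound the probability by one for $x\le(e+1)\alpha$, and integrate the last bound from there to $1+e\alpha$. The total is $(e+1)\alpha+\alpha\log(1/\alpha)$, and $e+1<4$.

For the lower bound, alternate uniform nulls with non-nulls of $p$-value $\eps$, starting with a null. Test them at levels $\alpha-\eps$ and $\eps$ respectively. Stop at the first rejected null or accepted non-null. As $n\to\infty$ and then $\eps\to0$, the FDR tends to
\[
\sum_{s\ge0}\frac{\alpha(1-\alpha)^s}{s+1}=\frac{\alpha\log(1/\alpha)}{1-\alpha}>\alpha\log(1/\alpha).
\]

\section{LORD 3 (Proof of Theorem \ref{thm:LORD3} and Proposition \ref{pro:005})}\label{app:LORD3}

\begin{proof}[Proof of Theorem \ref{thm:LORD3}]
Write $b=b_0$ and $\Gamma_m=\sum_{i>m}\gamma_i$. The hypothesis implies that all $\gamma_m$ are positive. Suppose a discovery (or time zero) leaves wealth $xb$, and the next discovery comes $m$ steps later. It is made at level $\gamma_mxb$ and leaves wealth $(x\Gamma_m+1)b$. Since $w_0\le b$, it follows that always $x\le1/\gamma_1$. In particular, a discovery with $m=1$ does not lower the wealth.

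\emph{Choice of constants.} Choose $t\ge1$ with $\gamma_t\le\gamma_1^2$ and $\Gamma_{t+2}>(1-\gamma_2)\Gamma_t$. This is possible, since otherwise $\Gamma_m$, and hence $\gamma_m$, would decay exponentially. As $\Gamma_2+\gamma_1=1-\gamma_2$, the inequality
\begin{equation}\label{eq:loss}
(x\Gamma_2+1)\Gamma_t<x\Gamma_{t+2}
\end{equation}
holds at $x=1/\gamma_1$. By continuity it holds on $[x_*,1/\gamma_1]$ for some $x_*<1/\gamma_1$. Choose $k\ge2$ with $\sum_{i=0}^{k-1}\Gamma_1^i\ge x_*$. Then $k$ consecutive discoveries leave wealth at least $x_*b$. These constants depend only on $\gamma$.

\emph{The stream.} Take $L=\lfloor1/(4kb)\rfloor$ blocks, each consisting of $t+1$ uniform nulls followed by $k$ non-nulls. The \emph{reference path} is the decision sequence that rejects exactly the non-nulls. Give each non-null a $p$-value equal to its level on the reference path.

Let $x_ib$ be the reference wealth after block $i$, with $x_0=w_0/b$. We have $x_0\le1\le x_1$, and $x_i$ is a fixed increasing function of $x_{i-1}$. So $(x_i)$ is non-decreasing. Also $x_i\ge x_*$ for $i\ge1$.

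\emph{The effect of one false discovery.} Fix $2\le i\le L$ and put $x=x_{i-1}$. Let $\mathcal E_i$ be the event that the second null of block $i$ is the only rejected null. On $\mathcal E_i$, the decisions follow the reference path until that null, whose rejection leaves wealth $(x\Gamma_2+1)b$. The next non-null arrives $t$ steps later, at time $j_0$ say, with $p$-value $\gamma_{t+2}xb$. We claim that no non-null after $j_0$ is rejected.

Suppose first that $H_{j_0}$ is rejected. By \eqref{eq:loss}, it leaves wealth strictly below $zb$, where $z=x\Gamma_{t+2}+1$. Until another discovery, the level at time $j>j_0$ is thus strictly below $\gamma_{j-j_0}zb$. On the reference path, every discovery from $j_0$ onward leaves wealth at least $zb$. Since $\gamma$ is non-increasing, a non-null at time $j$ has $p$-value at least $\gamma_{j-j_0}zb$. So it is accepted.

Suppose instead that $H_{j_0}$ is accepted. Its level is below $\gamma_{t+2}xb$, and so are all later levels until another discovery. A later non-null that is first in its block has $p$-value at least $\gamma_{t+2}xb$. Any other has $p$-value at least $\gamma_1b\ge\gamma_{t+2}xb$. This proves the claim.

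\emph{Conclusion.} The event $\mathcal E_i$ therefore consists of one decision sequence, with $V=1$ and $R\le(i-1)k+2\le ik$. The levels along it sum to at most $b(ik+1)\le1/2$. The rejected null has level $\gamma_2xb\ge\gamma_2b$. Hence $\prob(\mathcal E_i)\ge\gamma_2b/2$. The events $\mathcal E_i$ are disjoint, so at the end of the stream
\[
\FDR(n)\ge\frac{\gamma_2b}{2k}\sum_{i=2}^L\frac1i.
\]
For a small enough $c=c(\gamma)$, this is at least $c\,b\log(1/b)$ whenever $b\le c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:005}]
Let $\gamma_m=1/(N+1)$ for $m\le N$, let $\gamma_m=\delta\equiv N^{-3}/(N+1)$ for the next $N^3$ indices, and let $\gamma_m=0$ afterwards. The stream consists, in order, of:
\begin{itemize}
\item four non-nulls with $p$-value zero, and a run of $N^2$ uniform nulls;
\item one non-null, called the \emph{gate}, with $p$-value $\delta W(4)$;
\item $K$ non-nulls with $p$-value $\gamma_1b_0$, and a second run of $N^2$ uniform nulls.
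\end{itemize}
We let $N\to\infty$ and then $K\to\infty$. The number $W(4)$ is deterministic and tends to $0.185$.

Consider a run of nulls that begins just after a discovery, with wealth tending to $x>0$. Generate its decisions from a unit-rate Poisson process $\Pi$. To do so, assign the tests consecutive intervals of lengths $-\log(1-\alpha_j)$, and reject when the interval contains a point. After each discovery, unless another intervenes, the rule spends all but a fraction $1/(N+1)$ of its wealth in $N$ equal steps. Hence, almost surely for large $N$, the false discoveries correspond to the points $y_1<y_2<\cdots$ of $\Pi$ in $[0,Y]$, where
\[
Y=\min\{y:\ y=x+b_0\Pi(y)\}<\infty.
\]
They all occur within $O(N)$ steps, and the wealth after the $i$-th tends to $x-y_i+ib_0$.

Thus, with probability tending to one, the gate is tested at level $\delta W(\tau)$, where $\tau$ is the preceding discovery. It is then accepted exactly when $W(\tau)<W(4)$.

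If the gate is accepted, a false discovery has occurred. The next $K$ levels are below $\delta W(4)<\gamma_1b_0$, so $S=4$ and the final FDP is at least $1/5$. For large $N$ this happens whenever, in the first run, $\Pi$ has exactly one point in $[0,x+b_0]$ and that point lies in $(b_0,x)$. With $x=0.185$, this event has probability $0.14\,e^{-0.23}>0.11$.

If the gate is rejected, so are the next $K$ non-nulls. The second run then starts with wealth tending to $(K+1)b_0$. By the law of large numbers, it produces $(1+o(1))Kb_0/(1-b_0)$ false discoveries as $K\to\infty$. So the final FDP is at least $b_0-o(1)$.

The limit inferior of the FDR is therefore at least $0.11\times0.2+0.89\times0.045>0.062$. In particular, the FDR exceeds $0.06$ for some finite $K$ and $N$.
\end{proof}

\begin{thebibliography}{RYWJ17}\small

\bibitem[AR14]{AR} E. Aharoni and S. Rosset, \emph{Generalized $\alpha$-investing: definitions, optimality results and application to public databases}, J. R. Stat. Soc. B 76 (2014), 771--794.

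\bibitem[BH95]{BH} Y. Benjamini and Y. Hochberg, \emph{Controlling the false discovery rate: a practical and powerful approach to multiple testing}, J. R. Stat. Soc. B 57 (1995), 289--300.

\bibitem[BY01]{BY} Y. Benjamini and D. Yekutieli, \emph{The control of the false discovery rate in multiple testing under dependency}, Ann. Statist. 29 (2001), 1165--1188.

\bibitem[Fis21]{Fisher} A. Fisher, \emph{Online false discovery rate control for LORD \& SAFFRON under positive, local dependence}, arXiv:2110.08161.

\bibitem[FS08]{FS} D. P. Foster and R. A. Stine, \emph{$\alpha$-investing: a procedure for sequential control of expected false discoveries}, J. R. Stat. Soc. B 70 (2008), 429--444.

\bibitem[FXR24]{FXR} L. Fischer, Z. Xu and A. Ramdas, \emph{An online generalization of the (e-)Benjamini--Hochberg procedure}, arXiv:2407.20683.

\bibitem[GGLS26]{Grandhi} A. Grandhi, W. Guo, J. M. Loh and S. Sarkar, \emph{False discovery rate control in ordered sequential testing: rejection-count and fallback procedures}, arXiv:2611.20490.

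\bibitem[Hal45]{Haldane} J. B. S. Haldane, \emph{On a method of estimating frequencies}, Biometrika 33 (1945), 222--225.

\bibitem[JM15]{JM15} A. Javanmard and A. Montanari, \emph{On online control of false discovery rate}, arXiv:1502.06197.

\bibitem[JM18]{JM} A. Javanmard and A. Montanari, \emph{Online rules for control of false discovery rate and false discovery exceedance}, Ann. Statist. 46 (2018), 526--554; arXiv:1603.09000.

\bibitem[KGX26]{SCORE} Q. Kuang, B. Gang and Y. Xia, \emph{SCORE: a unified framework for overshoot refund in online FDR control}, arXiv:2601.20386.

\bibitem[KR20]{KR} E. Katsevich and A. Ramdas, \emph{Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings}, Ann. Statist. 48 (2020), 3465--3487.

\bibitem[LGSF16]{Lynch} G. Lynch, W. Guo, S. K. Sarkar and H. Finner, \emph{The control of the false discovery rate in fixed sequence multiple testing}, arXiv:1611.03146.

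\bibitem[RWR22]{RWR} D. S. Robertson, J. M. S. Wason and A. Ramdas, \emph{Online multiple hypothesis testing}, arXiv:2208.11418.

\bibitem[RYWJ17]{RYWJ} A. Ramdas, F. Yang, M. J. Wainwright and M. I. Jordan, \emph{Online control of the false discovery rate with decaying memory}, NeurIPS 2017; arXiv:1710.00499.

\bibitem[RZWJ18]{SAFFRON} A. Ramdas, T. Zrnic, M. J. Wainwright and M. I. Jordan, \emph{SAFFRON: an adaptive algorithm for online control of the false discovery rate}, ICML 2018; arXiv:1802.09098.

\bibitem[Su18]{Su} W. J. Su, \emph{The FDR-linking theorem}, arXiv:1812.08965.

\bibitem[TR19]{ADDIS} J. Tian and A. Ramdas, \emph{ADDIS: an adaptive discarding algorithm for online FDR control with conservative nulls}, NeurIPS 2019.

\bibitem[XFR26]{XFR} Z. Xu, L. Fischer and A. Ramdas, \emph{Improving online FDR procedures via online analogs of e-closure and compound e-values}, arXiv:2603.24792.

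\bibitem[XR20]{XR} Z. Xu and A. Ramdas, \emph{Dynamic algorithms for online multiple testing}, arXiv:2010.13953.

\end{thebibliography}
\end{document}
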